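\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{A Steinhaus--Weil theorem for all Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\maps}[1]{\mathop{\overset{#1}\longrightarrow}}
\newcommand{\Mgd}[2]{\big\{ {#1}\;\big|\; {#2} \big\}}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\ku}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Let $A$ be a universally measurable subset of a Polish group $G$. If $A$ is not left Haar null, then $A\inv AA\inv A$ is an identity neighbourhood. In particular, if $A$ is symmetric and countably many of its left translates cover $G$, then $A^4$ is an identity neighbourhood. This answers a question of Rosendal, and under the continuum hypothesis the exponent $4$ is optimal. We obtain a short solution of Christensen's problem on universally measurable homomorphisms, which extends to actions and cocycles. We also show in ${\sf ZF}+{\sf DC}$ that either every Polish group has the Steinhaus property or the Hamming graph has finite chromatic number.
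\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the form that the Steinhaus--Weil theorem takes in groups with no Haar measure. The classical theorem \cite{steinhaus,weil} says that $A\inv A$ is an identity neighbourhood whenever $A$ is a set of positive Haar measure in a locally compact group. It underlies the measure theoretical results on automatic continuity, from Weil's theorem on homomorphisms to the recent theorems on cocycles of T.~Meyerovitch and O.~N.~Solan \cite{meyerovitch} and C.~Rosendal \cite{cocycles}. Its counterpart for Baire category, due to B.~J.~Pettis \cite{pettis}, holds in every Polish group. We prove a theorem for measure with the same scope.

A subset of a Polish space is {\em universally measurable} if it is measurable for the completion of every Borel probability measure. A universally measurable subset $A$ of a Polish group $G$ is {\em left Haar null} if some Borel probability measure $\mu$ on $G$ satisfies
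$$
\mu(gA)=0\qquad\text{for all }g\in G,
$$
and it is {\em Haar null} if one can even arrange that $\mu(gAh)=0$ for all $g,h\in G$. The Haar null sets are closed under countable unions, and in a locally compact Polish group they are the universally measurable sets of Haar measure zero (see \cite{elekes}).

Several partial extensions of the Steinhaus--Weil theorem are known. J.~P.~R. Christensen \cite{christensen72} proved it for sets that are not Haar null in abelian Polish groups. For general Polish groups, he showed that every countable universally measurable covering has a member $A$ for which a finite union of conjugates of $A\inv A$ is an identity neighbourhood \cite{christensen71}. S.~Solecki \cite{solecki} proved the theorem for sets that are not left Haar null in groups that are {\em amenable at $1$}, and showed that it fails in the presence of suitably embedded free groups. P.~Dodos \cite{dodos} proved that $A\inv AA\inv A$ is an identity neighbourhood if $A$ is {\em analytic} and not left Haar null. His argument applies Pettis' theorem to $A\inv A$, and so depends on this set having the Baire property.

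For universally measurable sets in general Polish groups, Rosendal \cite[Theorem 7]{countable} showed that, if $A$ is symmetric, contains $1$ and covers $G$ by countably many left translates, then some power $A^k$ is an identity neighbourhood. He left open whether $k$ can be chosen independently of $A$, and observed that this would solve Christensen's problem of whether universally measurable homomorphisms between Polish groups are continuous. He later solved Christensen's problem by another route \cite{pi}, which analyses a closed subgroup of the target group and does not supply such an exponent. We refer to \cite{autom,aspects} for surveys.

Our main result needs neither amenability of the group nor definability of the sets.

\begin{thm}\label{thm:main}
Let $G$ be a Polish group and let $A_1,A_2,\ldots\subseteq G$ be universally measurable sets whose union is not left Haar null. Then, for some $k$,
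$$
A_k\inv A_kA_k\inv A_k
$$
is an identity neighbourhood in $G$.
\end{thm}

The statement for a sequence is stronger than the statement for one set, because left Haar null sets need not be closed under unions \cite{solecki}.

Following \cite{fischer}, call a set {\em Christensen measurable} if it is the union of a universally measurable set and a subset of a Haar null set. These sets form a $\sigma$-algebra that is invariant under translations and inversion. It contains the universally measurable sets and, when $G$ is locally compact, consists exactly of the Haar measurable sets.

\begin{cor}\label{cor:cover}
If a Polish group $G$ is covered by Christensen measurable sets $A_1,A_2,\ldots$, then some $A_k\inv A_kA_k\inv A_k$ is an identity neighbourhood. In particular, if $A$ is symmetric, Christensen measurable and covers $G$ by countably many left translates, then $A^4$ is an identity neighbourhood.
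\end{cor}

Thus $k=4$ works in Rosendal's question, for all sets and all groups at once. The solution of Christensen's problem follows directly. Indeed, let $G\maps\pi H$ be a universally measurable homomorphism between Polish groups, $W\subseteq H$ an open identity neighbourhood and $(h_k)$ a dense sequence in $H$. The sets $\pi\inv(h_kW)$ cover $G$, and so $\pi\inv(W\inv WW\inv W)$ is an identity neighbourhood.

No smaller exponent is provable in {\sf ZFC}. We write $\F_2$ for the discrete free group on two generators.

\begin{thm}\label{thm:sharp}
Assume the continuum hypothesis and let $G$ be a Polish group with a closed subgroup isomorphic to $\F_2^\N$, for example $G=S_\infty$. Then there is a symmetric universally measurable set $A\ni 1$ that covers $G$ by countably many left translates and for which $A^3$ is not an identity neighbourhood.
\end{thm}

\begin{rem}
In Theorem \ref{thm:main}, ``left Haar null'' cannot be replaced by ``Haar null'', however many factors are allowed (compare \cite[Theorem 6.1]{size}). Let $\Gamma$ be the discrete group of finitely supported permutations of $\N$ and $\Lambda$ the stabiliser of a point. Every finite subset of $\Gamma$ can be conjugated into $\Lambda$. So $\Lambda^\N$ is a closed nowhere dense subgroup of $\Gamma^\N$ that contains a conjugate of every compact set, and therefore is not Haar null.
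\end{rem}

At the cost of a larger exponent, measurability can be traded for a combinatorial hypothesis. The {\em Hamming graph} has vertex set $\{0,1\}^\N$, two sequences being adjacent if they differ in exactly one coordinate. With the axiom of choice its chromatic number is $2$, but under dependent choice alone it may be infinite. Rosendal \cite{pi} proved in ${\sf ZF}+{\sf DC}$ that it is finite as soon as there is a discontinuous homomorphism between Polish groups. We reach the same conclusion from a failure of the Steinhaus--Weil theorem.

\begin{thm}[${\sf ZF}+{\sf DC}$]\label{thm:hamming}
Suppose that the Hamming graph has no proper colouring with finitely many colours. If a Polish group $G$ is covered by arbitrary sets $A_1,A_2,\ldots$, then $(A_k\inv A_k)^8$ is an identity neighbourhood for some $k$.
\end{thm}

In the terminology of \cite{ros-sol}, every Polish group is then Steinhaus with exponent $16$. For results on products of non-meagre sets in particular models of ${\sf ZF}+{\sf DC}$, see \cite[Section 8.3]{zapletal}.

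Since these theorems concern sets, they also apply when there is no homomorphism into a Polish group at hand. An example is an action by homeomorphisms on a space that is not locally compact. A map defined on a Polish group is called Christensen measurable if the inverse images of open sets are.

\begin{thm}\label{thm:actions}
Let a Polish group $G$ act by homeomorphisms on a separable metrisable space $Y$. The action is jointly continuous under either of the following hypotheses.
\begin{enumerate}
\item The orbit map $g\mapsto gy$ is Christensen measurable for a dense set of $y\in Y$.
\item We work in ${\sf ZF}+{\sf DC}$ and the Hamming graph has no proper colouring with finitely many colours.
\end{enumerate}
\end{thm}

Finally, let $G\curvearrowright X$ be a continuous action of a Polish group on a Polish space and let $H$ be a Polish group. A {\em cocycle} is a map $G\times X\maps\psi H$ satisfying $\psi(gf,x)=\psi(g,fx)\psi(f,x)$. For a map $G\maps\phi H$, put $d_g\phi(x)=\phi(gx)\inv\phi(x)$. As in \cite{cocycles}, which extends a definition of A.~Leibman \cite{leibman}, $\phi$ is a {\em polynomial} if for every sequence $g_0,g_1,\ldots\in G$ there is a $k$ with $d_{g_k}\cdots d_{g_0}\phi\equiv 1$.

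\begin{cor}\label{cor:cocycles}
Let $G$, $X$ and $H$ be as above.
\begin{enumerate}
\item A cocycle $G\times X\maps\psi H$ is continuous provided that $\psi(g,\,\cdot\,)$ is continuous for all $g\in G$ and $\psi(\,\cdot\,,x)$ is Christensen measurable for a dense set of $x\in X$.
\item Every Christensen measurable polynomial $G\maps\phi H$ is continuous.
\end{enumerate}
\end{cor}

For locally compact $G$, item (1) is \cite[Theorem 1.1(3)]{cocycles}. For general $G$, it is the measure theoretical extension that Meyerovitch and Solan ask about in the first section of \cite{meyerovitch}.

\section{Random products}

This section contains the proof of Theorem \ref{thm:main}. As in \cite{christensen71,solecki}, the witnessing measure will be the distribution of an infinite product of independent random elements. In a nonamenable group, the distribution of a factor cannot be made almost invariant under a prescribed finite set $S$. The next lemma is our substitute for almost invariance. It uses the identity
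$$
s=u\inv\cdot (usv)\cdot v\inv
$$
and the fact that a long random word in $S$ is hardly affected by planting the letter $s$ in a random position. The idea resembles the smooth decoding of error-correcting codes \cite{katz}. Triple products in nonamenable groups also appear in the work of T.~Banakh and M.~Fr\k{a}czyk \cite{banakh}, where they are obtained from idempotent means.

\begin{lemme}\label{lem:finite}
Let $S$ be a subset of a group with $|S|=m$, where $1\leqslant m<\infty$, and put $F=\{1\}\cup S\cup S^2\cup\ldots\cup S^m$. There is a probability measure $\nu$ on $F$ such that every $B\subseteq F$ with $\nu(B)\geqslant \frac{17}{18}$ satisfies
$$
1\in B\qquad\text{and}\qquad S\subseteq B\inv BB\inv .
$$
\end{lemme}

\begin{proof}
Let $\xi_1,\ldots,\xi_m$ and $I$ be independent random variables, with each $\xi_i$ uniform in $S$ and $I$ uniform in $\{1,\ldots,m\}$. Put
$$
u=\xi_1\cdots\xi_{I-1},\qquad v=\xi_{I+1}\cdots\xi_m,\qquad w=\xi_1\cdots\xi_m,
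$$
where an empty product is $1$. Both $I-1$ and $m-I$ are uniform in $\{0,\ldots,m-1\}$, so $u$ and $v$ have the same distribution $\tau$. Let $\sigma$ be the distribution of $w$ and set
$$
\nu=\tfrac13(\delta_1+\tau+\sigma).
$$

Suppose that $\nu(B)\geqslant\frac{17}{18}$. Then $1\in B$, and each of the events $u\notin B$, $v\notin B$ and $w\notin B$ has probability at most $\frac16$. Fix $s\in S$ and let $Z$ be the number of indices $i$ with $\xi_i=s$. This is a binomial variable with parameters $m$ and $\frac1m$, whence $\E[Z^2]=2-\frac1m\leqslant 2$. Conditioning on $I$ and using the Cauchy--Schwarz inequality, we find that
\begin{align*}
\PP(usv\notin B)
&=\frac1m\sum_{i=1}^m\PP(w\notin B\mid \xi_i=s)
=\sum_{i=1}^m\PP(w\notin B\;\&\;\xi_i=s)\\
&=\E\big[Z\cdot{\bf 1}_{\{w\notin B\}}\big]
\leqslant\sqrt{2\cdot\tfrac16}<\tfrac23.
\end{align*}
Hence, with positive probability, $u$, $v$ and $usv$ all belong to $B$. For any such outcome, $s=u\inv(usv)v\inv\in B\inv BB\inv$.
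\end{proof}

Now let $G$ be a Polish group with a compatible complete metric $\rho$ and let $\eps>0$. Given finite sets $F_1,F_2,\ldots\subseteq G$, each containing $1$, we write $P_0=\{1\}$ and $P_n=F_nP_{n-1}$. The sequence $(F_n)$ is {\em $\eps$-fast} if
$$
\rho(fp,p)\leqslant \eps2^{-n}\qquad\text{for all }n\geqslant 1,\; f\in F_n\text{ and }p\in P_{n-1}.
$$
Once $F_1,\ldots,F_{n-1}$ have been chosen, this only requires $F_n$ to lie in a certain identity neighbourhood.

\begin{lemme}\label{lem:products}
If $(F_n)$ is $\eps$-fast, then
$$
\Phi(x)=\lim_{n}\, x_nx_{n-1}\cdots x_1
$$
defines a continuous map $\prod_nF_n\maps\Phi G$. Its image and all the sets $P_n$ lie in the closed ball of radius $\eps$ around $1$. If $x_i=y_i$ for all $i>n$, then
\begin{equation}\label{eq:cancel}
\Phi(x)\inv\Phi(y)=(x_n\cdots x_1)\inv(y_n\cdots y_1).
\end{equation}
\end{lemme}

\begin{proof}
The partial products are continuous functions of $x$, and the $n$th is within $\eps2^{-n}$ of the preceding one. So they stay within $\eps$ of $1$ and converge uniformly. Equation \eqref{eq:cancel} holds with $\Phi$ replaced by any partial product of length at least $n$, and thus in the limit.
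\end{proof}

\begin{prop}\label{prop:measure}
Let $E_1,E_2,\ldots$ be subsets of a Polish group $G$ with $1\in\ov{E_n}$ for all $n$. Then there are elements $g_n\in E_n$ and a Borel probability measure $\mu$ on $G$ such that, whenever $A$ is $\mu$-measurable and $\mu(A)>0$, we have
$$
g_n\in A\inv AA\inv A
$$
for all but finitely many $n$.
\end{prop}

\begin{proof}
We construct a $1$-fast sequence $(F_n)$ by recursion. Suppose that $F_1,\ldots,F_{n-1}$, and hence $P_{n-1}$, are given. For $g_n\in E_n$, let
$$
S_n=\Mgd{pg_np\inv}{p\in P_{n-1}}
$$
and let $F_n$ and $\nu_n$ be the set and the measure that Lemma \ref{lem:finite} associates with $S_n$. Every element of $F_n$ is a product of at most $|P_{n-1}|$ elements of $S_n$, and this bound does not depend on $g_n$. So, by taking $g_n$ close enough to $1$, we can make $F_n$ as small as fastness requires.

Equip $\Omega=\prod_nF_n$ with the product measure $\PP=\prod_n\nu_n$ and let $\mu$ be the image of $\PP$ under the map $\Phi$ of Lemma \ref{lem:products}.

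Suppose that $\mu(A)>0$. Shrinking $A$, we may assume that it is Borel, so that $M=\Phi\inv(A)$ is a Borel set with $\PP(M)>0$. By the martingale convergence theorem, there is a cylinder $C\subseteq\Omega$, determined by the first $N$ coordinates for some $N$, with $\PP(C)>0$ and
$$
\PP(M\cap C)\geqslant\tfrac{17}{18}\,\PP(C).
$$
Fix $n>N$. For $x\in\Omega$ and $b\in F_n$, let $x[b]$ be the result of replacing the $n$th coordinate of $x$ by $b$, and put $B_x=\Mgd{b\in F_n}{x[b]\in M}$. Membership in $C$ does not depend on the $n$th coordinate, so Fubini's theorem gives
$$
\int_C\nu_n(B_x)\,d\PP(x)=\PP(M\cap C).
$$
We can therefore pick $x\in C$ with $\nu_n(B_x)\geqslant\frac{17}{18}$.

Let $p=x_{n-1}\cdots x_1\in P_{n-1}$. Since $pg_np\inv\in S_n$, Lemma \ref{lem:finite} provides $b_1,b_2,b_3,b_4\in B_x$, with $b_4=1$, such that
$$
pg_np\inv=b_1\inv b_2b_3\inv b_4.
$$
The elements $a_i=\Phi(x[b_i])$ belong to $A$, and $a_i\inv a_j=p\inv b_i\inv b_jp$ by \eqref{eq:cancel}. Consequently,
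$$
a_1\inv a_2a_3\inv a_4=p\inv b_1\inv b_2b_3\inv b_4\,p=g_n.
$$
Thus $g_n\in A\inv AA\inv A$ for every $n>N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the conclusion fails, so that $1$ lies in the closure of each of the sets $G\setminus A_k\inv A_kA_k\inv A_k$. List these sets as $E_1,E_2,\ldots$, with every set occurring infinitely often, and let $(g_n)$ and $\mu$ be given by Proposition \ref{prop:measure}.

Let $g\in G$ and $k$ be arbitrary. The set $A=gA_k$ is $\mu$-measurable and $A\inv A=A_k\inv A_k$. Hence infinitely many $g_n$ lie outside $A\inv AA\inv A$, which forces $\mu(gA_k)=0$. It follows that $\mu\big(g\cdot\bigcup_kA_k\big)=0$ for all $g\in G$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
Choose universally measurable sets $B_k\subseteq A_k$ such that $A_k\setminus B_k$ is contained in a Haar null set, and put $B=\bigcup_kB_k$. Then $G\setminus B$ is Haar null, as witnessed by some measure $\nu$. By Theorem \ref{thm:main}, it is enough to see that $B$ is not left Haar null. Suppose that it is, as witnessed by $\mu$. The universally measurable set $R=\Mgd{(x,y)\in G\times G}{xy\in B}$ then satisfies
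$$
0=\int\mu(x\inv B)\,d\nu(x)=(\nu\times\mu)(R)=\int\nu(By\inv)\,d\mu(y)=1,
$$
which is absurd. For the second statement, apply the first to the left translates of $A$.
\end{proof}

\section{Optimality of the exponent}

Throughout this section, $G$ is a Polish group containing $\F_2^\N$ as a closed subgroup. In particular, $G$ is not locally compact and so its compact subsets are nowhere dense. Let $a_1,a_2,\ldots$ freely generate a subgroup of $\F_2$ and put
$$
s_n=(1,\ldots,1,a_n,a_n,a_n,\ldots)\in\F_2^\N,
$$
where the first $a_n$ is in position $n$. Then $s_n\to1$. Projecting to the $N$th coordinate, we see that $s_1,\ldots,s_N$ freely generate a discrete subgroup $\Gamma_N$ of $G$. This is an instance of Solecki's {\em free subgroups at $1$} \cite{solecki}.

Call a set $B\subseteq G$ {\em independent} if no $s_n$ belongs to $B\inv B\cup BB\inv$, that is, if $B$ contains no pair $\{x,xs_n\}$ and no pair $\{x,s_nx\}$.

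\begin{lemme}\label{lem:independent}
Let $\mu$ be a finite Borel measure on $G$ and $K\subseteq G$ a Borel set. Then there is a compact independent set $M\subseteq K$ with $\mu(M)\geqslant\frac19\mu(K)$.
\end{lemme}

\begin{proof}
It suffices to find a compact set $M\subseteq K$ with $\mu(M)\geqslant\frac13\mu(K)$ that contains no pair $\{x,xs_n\}$. A second application, to $M\inv$ and the image of $\mu$ under inversion, then deals with the pairs $\{x,s_nx\}$. We may assume that $\mu(K)>0$.

Say that a Borel set is an {\em $n$-cover} if it meets $\{x,xs_n\}$ for every $x\in G$, and let $c_n$ be the infimum of the measures of the $n$-covers. For each $N$, the subgroup $\Gamma_N$ is closed, so its left cosets have a Borel transversal $T_N$ \cite[Theorem 12.17]{kechris}. The Borel sets $T_Nw$, for $w\in\Gamma_N$, partition $G$. For $n\leqslant N$, the set
$$
\bigcup\Mgd{T_Nw}{w\in\Gamma_N\text{ is a reduced word ending in }s_n\text{ or }s_n\inv}
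$$
is an $n$-cover, and these $N$ sets are pairwise disjoint. Thus $c_1+\ldots+c_N\leqslant\mu(G)$ for all $N$. We can therefore find an $N$ and, for every $n>N$, an $n$-cover $C_n$, so that $\sum_{n>N}\mu(C_n)<\frac16\mu(K)$.

Split $G$ into two Borel sets by sorting the pieces $T_Nw$ according to the parity of the length of $w\in \Gamma_N$. Right multiplication by each of $s_1,\ldots,s_N$ exchanges the two sets, and one of them, say $G'$, has $\mu(K\cap G')\geqslant\frac12\mu(K)$. Then $(K\cap G')\setminus\bigcup_{n>N}C_n$ has measure greater than $\frac13\mu(K)$ and contains no pair $\{x,xs_n\}$. By inner regularity, it has a compact subset $M$ as required.
\end{proof}

Fix a countable dense subgroup $Q\leqslant G$ containing all the $s_n$.

\begin{lemme}\label{lem:conull}
Let $V\subseteq G$ be non-empty and open and let $\mu$ be a Borel probability measure on $G$. Then there is an independent $\sigma$-compact set $B\subseteq V$ with $\mu(QB)=1$.
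\end{lemme}

\begin{proof}
We show that every compact independent set $L\subseteq V$ is contained in a compact independent set $L'\subseteq V$ with
$$
\mu(G\setminus QL')\leqslant\tfrac{17}{18}\,\mu(G\setminus QL).
$$
The lemma follows by iterating this, starting from the empty set, and taking the union.

Choose a compact set $K\subseteq G\setminus QL$ with $\mu(K)\geqslant\frac12\mu(G\setminus QL)$. Partition it into Borel sets $K_1,\ldots,K_r$ such that each $\ov{K_i}$ lies in a left translate of $V$. Let $\Sigma$ be the compact set $\{1,s_1^{\pm1},s_2^{\pm1},\ldots\}$ and put $L_0=L$.

Suppose that a compact independent set $L_{i-1}\subseteq V$ has been defined. The set of $q\in G$ with $q\ov{K_i}\subseteq V$ is open and non-empty, while $(\Sigma L_{i-1}\cup L_{i-1}\Sigma)\cdot\ov{K_i}{}\inv$ is compact and hence nowhere dense. So there is a $q_i\in Q$ with
$$
q_iK_i\subseteq V\setminus(\Sigma L_{i-1}\cup L_{i-1}\Sigma).
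$$
Lemma \ref{lem:independent}, applied to a left translate of $\mu$, gives a compact independent set $M_i\subseteq q_iK_i$ with $\mu(q_i\inv M_i)\geqslant\frac19\mu(K_i)$. By the choice of $q_i$, the set $L_i=L_{i-1}\cup M_i$ is still independent.

Finally, let $L'=L_r$. The sets $q_i\inv M_i\subseteq K_i$ are disjoint subsets of $QL'\setminus QL$, of total measure at least $\frac19\mu(K)\geqslant\frac1{18}\mu(G\setminus QL)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $s_1$ has infinite order, there are open sets $V\ni s_1$ and $U\ni1$ such that
\begin{equation}\label{eq:parity}
U\cap V^{e_1}\cdots V^{e_j}=\emptyset
\end{equation}
whenever $1\leqslant j\leqslant3$, $e_i=\pm1$ and $e_1+\ldots+e_j\neq0$.

We glue the sets from Lemma \ref{lem:conull} by a standard transfinite exhaustion. By the continuum hypothesis, the Borel probability measures on $G$ can be listed as $(\mu_\alpha)_{\alpha<\omega_1}$. For each $\alpha$, apply Lemma \ref{lem:conull} to a convex combination, with positive coefficients, of all right translates of $\mu_\alpha$ by elements of $Q$. This yields an independent Borel set $B_\alpha\subseteq V$ for which
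$$
Z_\alpha=\bigcap_{q\in Q}QB_\alpha q
$$
is $\mu_\alpha$-conull. The sets $Y_\alpha=Z_\alpha\setminus\bigcup_{\beta<\alpha}Z_\beta$ are Borel, pairwise disjoint and invariant under left and right multiplication by $Q$. They cover $G$, because the point masses occur in our list. Put
$$
B=\bigcup_{\alpha<\omega_1}(B_\alpha\cap Y_\alpha)\;\subseteq\; V.
$$

As $Y_\alpha\subseteq QB_\alpha$, we have $Q(B_\alpha\cap Y_\alpha)=Y_\alpha$ and hence $QB=G$. Every pair $\{x,xs_n\}$ or $\{x,s_nx\}$ lies in a single $Y_\alpha$, so $B$ is independent. Moreover, $Z_\alpha$ meets $Y_\beta$ only for $\beta\leqslant\alpha$, so $B\cap Z_\alpha$ is Borel and $B$ is $\mu_\alpha$-measurable. Thus $B$ is universally measurable.

Let $A=\{1\}\cup B\cup B\inv$. This set is symmetric and universally measurable, and $QA=G$. By \eqref{eq:parity},
$$
A^3\cap U\subseteq\{1\}\cup B\inv B\cup BB\inv .
$$
Hence $s_n\notin A^3$ for all large $n$, although $s_n\to1$.
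\end{proof}

\section{The Hamming graph}

In this section we work in ${\sf ZF}+{\sf DC}$. The plan of the proof is modelled on \cite{pi}, where the characteristic group of a homomorphism is shown first to be compact and then to be trivial (see also \cite[Section 2]{aspects}). Having no target group, we must carry out both steps within $G$. We begin with a local version of a well-known covering argument, which is used for instance in \cite{countable,aspects}.

\begin{lemme}\label{lem:covering}
If $D_1\cup\ldots\cup D_r$ is an identity neighbourhood in a topological group, then so is $FD_jD_j\inv$ for some $j$ and some finite set $F$.
\end{lemme}

\begin{proof}
Suppose not and write $R_j=\bigcup_{j\leqslant i\leqslant r}D_i$. We prove the following by induction on $j=1,\ldots,r+1$.
\begin{quote}
There is an identity neighbourhood $V$ such that every identity neighbourhood $U$ contains a finite set $F$ with $V\subseteq FR_j$.
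\end{quote}
As $R_{r+1}=\emptyset$, this will be a contradiction. For $j=1$, take $V=R_1$ and $F=\{1\}$.

Assume that $V$ works for some $j\leqslant r$ and let $W$ be a symmetric identity neighbourhood with $W^3\subseteq V$. We check that $W$ works for $j+1$. Given $U$, choose a symmetric identity neighbourhood $O\subseteq W$ with $O^3\subseteq U$ and a finite set $F\subseteq O$ with $V\subseteq FR_j$. By our supposition, there is some $g\in O\setminus FD_jD_j\inv$.

Let $y\in W\setminus FR_{j+1}$. Then $y=fz$ for some $f\in F$ and $z\in D_j$. The element $gz=gf\inv y$ lies in $V$ but not in $FD_j$, and therefore lies in $FR_{j+1}$. So $y=fg\inv(gz)\in Fg\inv FR_{j+1}$. We conclude that $W\subseteq(F\cup Fg\inv F)R_{j+1}$, where $F\cup Fg\inv F\subseteq U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hamming}]
Write $C_k=A_k\inv A_k$ and note that these sets are symmetric. We shall twice choose elements $h_n$ so that the sets $F_n=\{1,h_n\}$ form an $\eps$-fast sequence. Each time, $P_n$ has the same meaning as before and, for $x\in\{0,1\}^\N$, we put
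$$
\theta(x)=\lim_n\, h_n^{x_n}\cdots h_1^{x_1}.
$$

We first claim that $\bigcup_{k\leqslant n}PC_kP\inv$ is an identity neighbourhood for some $n$ and some finite set $P$. If not, we can take $\eps=1$ and choose
$$
h_n\notin\bigcup_{k\leqslant n}P_{n-1}C_kP_{n-1}\inv .
$$
Let $k(x)$ be the least $k$ with $\theta(x)\in A_k$ and define
$$
c(x)=\big(k(x),\,x_1,\ldots,x_{k(x)}\big).
$$
Suppose that $x\neq y$ lie in the same component of the Hamming graph and that $c(x)=c(y)$, with first entry $k$. Let $n$ be the last coordinate at which they differ, say $x_n=0$ and $y_n=1$. Then $n>k$, while by \eqref{eq:cancel} there are $p,p'\in P_{n-1}$ with
$$
p\inv h_np'=\theta(x)\inv\theta(y)\in C_k.
$$
This contradicts the choice of $h_n$. So $c$ is injective on each component. After enumerating the countably many possible values of $c$, we can select from each component the vertex with the least value. The parity of the distance to the selected vertex is then a proper colouring with two colours, contrary to the hypothesis. This proves the claim.

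Now apply Lemma \ref{lem:covering} to the finitely many sets $pC_kq\inv$, where $p,q\in P$ and $k\leqslant n$. We obtain $C=C_k$, $p\in P$ and a finite set $F'$ such that $F'pC^2p\inv$ is an identity neighbourhood. With $F=p\inv F'p$, it follows that
$$
V=FC^2
$$
is an identity neighbourhood too. Order $F$ linearly and, for $z\in V$, let $\chi(z)$ be the first $f\in F$ with $z\in fC^2$. Observe that $\chi(z)=\chi(z')$ implies $z\inv z'\in C^4$.

Assume towards a contradiction that $C^8$ is not an identity neighbourhood. Take $\eps>0$ so small that the closed ball $W$ of radius $\eps$ around $1$ satisfies $W\inv\subseteq V$ and $f\inv Wf\subseteq V$ for all $f\in F$. Choose a new $\eps$-fast sequence, now with $h_n\notin C^8$. By Lemma \ref{lem:products}, the image of $\theta$ and all the $P_n$ lie in $W$. We may thus define a colouring $\{0,1\}^\N\maps\gamma F^F$ by
$$
\gamma(x)=\Big(\chi\big(f\inv\theta(x)f\big)\Big)_{f\in F}.
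$$
It has finitely many colours, so there are adjacent $x$ and $y$ with $\gamma(x)=\gamma(y)$, say with $x_n=0$ and $y_n=1$. By \eqref{eq:cancel}, $\theta(x)\inv\theta(y)=p\inv h_np$ for some $p\in P_{n-1}$. As $p\inv\in V$, we can write $p\inv=fe$ with $f\in F$ and $e\in C^2$. Comparing the coordinates of $\gamma(x)$ and $\gamma(y)$ at this $f$, we get
$$
eh_ne\inv=f\inv\theta(x)\inv\theta(y)f\in C^4.
$$
Therefore $h_n\in C^8$, which is the desired contradiction.
\end{proof}

\section{Actions, cocycles and polynomials}

\begin{proof}[Proof of Theorem \ref{thm:actions}]
In case (1), let $\ku S$ be the $\sigma$-algebra of Christensen measurable sets and $r=2$. In case (2), let $\ku S$ be the power set of $G$ and $r=8$. By Corollary \ref{cor:cover} or Theorem \ref{thm:hamming}, every countable covering of $G$ by sets in $\ku S$ has a member $A$ for which $(A\inv A)^r$ is an identity neighbourhood.

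Fix a countable basis $\ku B$ for $Y$ and a countable dense set $D\subseteq Y$ of points whose orbit maps are $\ku S$-measurable. Since $G$ acts by homeomorphisms, for all $U,W\in\ku B$ the set
$$
[U,W]=\Mgd{g\in G}{g\ov U\subseteq\ov W}=\bigcap_{z\in U\cap D}\Mgd{g\in G}{gz\in\ov W}
$$
belongs to $\ku S$ (compare \cite[Lemma 2.1]{cocycles}), and so does its inverse.

Let $y\in Y$, let $O$ be a neighbourhood of $y$ and choose $U_0\in\ku B$ with $y\in U_0$ and $\ov{U_0}\subseteq O$. For each tuple $t=(W_1,U_1,\ldots,W_r,U_r)$ of elements of $\ku B$ with $y\in U_r$, put
$$
A_t=\bigcap_{i=1}^r\Big([U_i,W_i]\cap[W_i,U_{i-1}]\inv\Big)\;\in\;\ku S.
$$
These countably many sets cover $G$. Indeed, given $g$, we can successively choose $W_i$ and $U_i$ so that $gy\in W_i\subseteq gU_{i-1}$ and $y\in U_i\subseteq g\inv W_i$, and then $g\in A_t$.

Thus some $(A_t\inv A_t)^r$ is an identity neighbourhood. For this $t$ and each $i$, we have $A_t\inv A_t\ov{U_i}\subseteq A_t\inv\ov{W_i}\subseteq\ov{U_{i-1}}$, whereby
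$$
(A_t\inv A_t)^r\cdot U_r\subseteq O.
$$
This shows that the action is continuous at $(1,y)$. Continuity at an arbitrary point $(f,y)$ follows by writing $gz=f\big((f\inv g)z\big)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cocycles}]
(1) By the cocycle identity and the continuity of the maps $\psi(g,\,\cdot\,)$, the formula
$$
g\cdot(x,h)=\big(gx,\psi(g,x)h\big)
$$
defines an action of $G$ by homeomorphisms on $X\times H$. The orbit map of $(x,h)$ is Christensen measurable whenever $\psi(\,\cdot\,,x)$ is, and hence for a dense set of points. By Theorem \ref{thm:actions}, the action is jointly continuous. Setting $h=1$, we see that $\psi$ is continuous.

(2) We argue as in \cite[Section 3]{cocycles}. Suppose that $G\maps\phi H$ is Christensen measurable, so that every $d_g\phi$ is as well. The map $\psi(g,x)=d_g\phi(x)$ is a cocycle for the left translation action of $G$ on itself, and all the maps $\psi(\,\cdot\,,x)$ are Christensen measurable. If every $d_g\phi$ is continuous, then by (1) so is $g\mapsto\phi(1)\psi(g,1)\inv=\phi(g)$.

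Hence, if $\phi$ is discontinuous, some $d_{g_0}\phi$ is discontinuous too. By iteration, we obtain a sequence $g_0,g_1,\ldots$ for which no $d_{g_k}\cdots d_{g_0}\phi$ is continuous. So $\phi$ is not a polynomial.
\end{proof}

\end{document}
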